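\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[linesnumbered,lined,boxed,noend]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\problem}[1]{\text{\textsf{#1}}}
\newcommand{\SUM}{\text{\textsf{SUM}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A Short Proof of an Improved Space Bound for Subset Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In 2024, Belova, Chukhin, Kulikov, and Mihajlin showed that a randomized
algorithm can solve Subset Sum for $n$ integers in time $O^*(2^{0.5n})$ and
space $O^*(2^{0.246n})$. Their proof combines two modular filters, an algorithm
for Orthogonal Vectors, and an optimization of several entropy expressions.
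A recent preprint by OpenAI lowers the space to $O(2^{n/5})$ by a more elaborate
construction.

We give a short, self-contained proof of the $O^*(2^{0.246n})$ bound.
Our algorithm uses one random prime, treats all instances in the same way, and
has $2$-SUM and $4$-SUM as its only subroutines. The entropy calculations are
replaced by the inequality $\binom rj4^j\le 5^r$, and the space drops below
$2^{n/4}$ because $5^3<2^7$.
\end{abstract}

\tableofcontents

\section{Overview}

An instance of \problem{Subset Sum} consists of integers $w_1,\dotsc,w_n$ and a
target~$t$. A solution is a set $S\subseteq\{1,\dotsc,n\}$ with
$\sum_{i\in S}w_i=t$, and the task is to decide whether one exists. We ask how
much memory this takes when the running time is $O^*(2^{n/2})$, where
$O^*(\cdot)$ suppresses factors polynomial in~$n$.

\subsection{Known Results}

\subsubsection{Time Complexity}

Horowitz and Sahni~\cite{HS74} obtained time $O^*(2^{n/2})$ by cutting the input
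in half and solving $2$-\SUM{} for the two lists of subset sums. Chen, Jin,
Randolph, and Servedio~\cite{CJRS23} saved a polynomial factor. Exponents below
$1/2$ appear in recent preprints by OpenAI~\cite{OAIb} and by Li and
Ye~\cite{LY26}.

\subsubsection{Space Complexity}

Schroeppel and Shamir~\cite{SS81} generated the two lists in sorted order without
storing them, which gives time $O^*(2^{n/2})$ and space $O^*(2^{n/4})$. At the
same running time, Nederlof and W\k{e}grzycki~\cite{NW21} reached space
$O^*(2^{0.249999n})$. They combined the representation technique of
Howgrave-Graham and Joux~\cite{HJ10} with a new algorithm for Orthogonal Vectors.

Belova, Chukhin, Kulikov, and Mihajlin~\cite{BCKM24} simplified that algorithm
and improved the space to $O^*(2^{0.246n})$. They cut the input into eleven
parts, filter the candidates by two primes, and extend the Orthogonal Vectors
bound of~\cite{NW21} to a wider range of parameters. Time and space are then
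maximized over the size of the solution.

The smallest space bound we know of is $O(2^{n/5})$, from a preprint by
OpenAI~\cite{OAIa}. It uses two algorithms, for instances with few and with many
distinct subset sums. The second one has two levels of representations and nested
filters, and it builds on the additional prime and the Orthogonal Vectors estimate
of~\cite{BCKM24}.

\subsection{New Results}

We give a short proof of the main theorem of~\cite{BCKM24}. We do not recover the
stronger bound of~\cite{OAIa}.

\begin{theorem}\label{thm:main}
For $n$ integers of absolute value at most $2^{O(n)}$, \problem{Subset Sum} can be
solved by a randomized algorithm that always runs in time $O^*(2^{0.5n})$ and
space $O^*(2^{0.246n})$. It rejects every no-instance and accepts every
yes-instance with probability at least $2/3$.
\end{theorem}

The outline is that of~\cite{NW21,BCKM24}. Partition the indices into
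$L\sqcup M\sqcup R$ with $|M|=2k$. Suppose for the moment that a solution $S$
contains half of~$M$ and that the subsets of $M$ have distinct weights. Each
partition $S\cap M=A\sqcup B$ cuts $S$ into a left part $(S\cap L)\cup A$ and a
right part $(S\cap R)\cup B$. This gives $2^k$ representations of~$S$, and it is
enough to find one. The price is that a left and a right candidate may overlap
in~$M$, so disjointness has to be tested. Two changes make the proof short.

\begin{description}
\item[One prime, sampled remainders.]
We group the candidates by their weight modulo a random prime and store one class
at a time. The prime is so large that almost all representations fall into
different classes. Hence it suffices to visit a random $2^{-k}$ fraction of the
classes. This replaces the two primes, the Chinese Remainder Theorem, and the
second-moment argument of~\cite{BCKM24}.

\item[Separators that bisect the input.]
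If $|A|=a$, we take $|L|=n/2-2a$, and we test disjointness with random sets
$X\subseteq M$ of size $2a$, keeping only the candidates with $A\subseteq X$ and
$B\cap X=\emptyset$. Then $L\cup X$ is exactly half of the input, so each test
costs no more than one class of the Horowitz--Sahni algorithm. About $2^k$ sets
$X$ suffice, and this cancels the factor $2^{-k}$ above. For every~$a$, the number
of left candidates exceeds $2^{n/2}$ by a factor of at most
$\binom{2k}{a}4^{-a}\le(5/4)^{2k}$, so there is nothing to optimize.
\end{description}

The gain comes from generating each class once for all sets~$X$. The factor
$(5/4)^{2k}$ enters the space bound with exponent $3/2$, whereas sampling saves a
factor of~$2^k$. The space is therefore $O^*(2^{n/4}(125/128)^k)$, and we take
$k=0.12n$.

The other ingredients are known, and we reprove them in the form we need. Playing
blocks with many distinct sums against blocks with few goes back to Austrin,
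Kaski, Koivisto, and Nederlof~\cite{AKKN16}. Taking the best of three blocks, and
the counting in Lemma~\ref{lem:signs}, follow~\cite{NW21,BCKM24}. Separating sets
come from Fomin, Lokshtanov, Panolan, and Saurabh~\cite{FLPS16} and were applied
to \problem{Subset Sum} in~\cite{NW21}. Working with one class at a time is taken
from~\cite{HJ10,BCKM24}, and abandoning a class that grows too large
from~\cite{AKKM13,BCKM24}. Negating random inputs to balance the solution, and
storing each pair of a weight and a subset of $M$ only once, both appear
in~\cite{OAIa}.

\section{General Setting}

All integers below have $O(n)$ bits. (If $|t|>\sum_i|w_i|$, we reject at once.)

\subsection{Sets and Sums}

Let $[n]=\{1,\dotsc,n\}$. The weight of $J\subseteq[n]$ is
$w(J)=\sum_{i\in J}w_i$. We write $2^J$ for the family of all subsets of $J$ and
$\binom Ja$ for the family of those of size~$a$. For a family $\mathcal F$, the
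set $w(\mathcal F)$ consists of the \emph{distinct} weights of its members. For
disjoint $J$ and $J'$,
\begin{equation}\label{eq:product}
|w(2^{J\sqcup J'})|\le|w(2^J)|\cdot|w(2^{J'})|.
\end{equation}
The binomial theorem for $(1+4)^r$ gives, for $0\le j\le r$,
\begin{equation}\label{eq:binom}
\binom rj4^j\le5^r
\qquad\text{and, replacing $j$ by $r-j$,}\qquad
\binom rj4^{-j}\le(5/4)^r.
\end{equation}

\subsection{Prime Numbers}

Congruence modulo $q$ is denoted by $\equiv_q$. Let $2\le P\le2^{n/2}$. By the
prime number theorem, $[P,2P]$ contains $\Omega(P/\log P)$ primes. Rejection
sampling with trial division produces a uniformly random one, $q$, in expected
time $O^*(\sqrt P)$ and polynomial space. A nonzero $O(n)$-bit integer has $O(n)$
prime divisors. Thus, for fixed $O(n)$-bit integers $y\ne y'$,
\begin{equation}\label{eq:prime}
\Pr_q[\,y\equiv_q y'\,]=O(n^2/P).
\end{equation}

\subsection{Listing Solutions of 4-SUM}

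We use the algorithm of Schroeppel and Shamir in the following form.

\begin{lemma}\label{lem:ss}
Let $E_1,\dotsc,E_4$ be nonempty integer arrays of length at most $K$ with
$|E_1||E_2|,\,|E_3||E_4|=O(T)$, where $K\le T\le2^n$. Given $q$ and
$0\le s<q$, the quadruples of positions with
$E_1[i_1]+\dotsb+E_4[i_4]\equiv_q s$ can be listed one by one in space $O^*(K)$
and time $O^*(T+Z)$, where $Z$ is their number.
\end{lemma}

\begin{proof}
Reduce all entries modulo~$q$. It now suffices to list the quadruples with sum
exactly $\tau$, for each $\tau\in\{s,s+q,s+2q,s+3q\}$. Sort the arrays and merge
equal entries, remembering their positions. A quadruple of values can then be
expanded into its quadruples of positions in time $O^*(1)$ per output.

A heap that holds, for each $x_1\in E_1$, its smallest unused partner
$x_2\in E_2$ produces all pairs $(x_1,x_2)$ in nondecreasing order of the key
$x_1+x_2$. A second heap similarly produces all pairs $(x_3,x_4)$ in nondecreasing
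order of the key $\tau-x_3-x_4$. Scan the two streams in parallel. As no array has
repeated entries, at most $K$ pairs of a stream share a key. So for each common
key we can store the two groups of pairs and output their product.
\end{proof}

\section{Space Upper Bound for Subset Sum}

\subsection{Algorithm}

By adding zeros to the input, we may assume that $n$ is large and divisible
by~$100$. Put
\[
k=0.12n,\qquad
T=2^{n/4}\Bigl(\frac54\Bigr)^{k}=2^{0.2886\ldots n},\qquad
K=\frac{T^3}{2^{n/2+k}}=2^{n/4}\Bigl(\frac{125}{128}\Bigr)^{k}=2^{0.2458\ldots n}.
\]
The algorithm works in rounds, each taking expected time $O^*(T)$ and space
$O^*(K)$. Note that $4^k\le K\le T$ and $5^k\le T$.

\paragraph{Preparing the instance.}
Fix three disjoint subsets of $[n]$ of size $2k$ and count the distinct subset
sums of each by enumeration. Let $M$ be one with the largest count, and let $M_L$
and $M_R$ be the other two. Thus,
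\[
|w(2^{M_L})|,\ |w(2^{M_R})|\ \le\ D:=|w(2^M)|\ \le\ 4^k.
\]
Choose $F\subseteq M$ and $a\in\{0,\dotsc,k\}$ uniformly and independently, and
let $b=k-a$. Define a new instance $(w',t')$ by negating $w_i$ for all $i\in F$
and setting $t'=t-w(F)$.

\begin{lemma}\label{lem:signs}
The instances $(w,t)$ and $(w',t')$ have the same answer, and
$|w'(2^Q)|=|w(2^Q)|$ for every $Q\subseteq[n]$. If the answer is yes, then with
probability $\Omega(n^{-2})$ the new instance has a solution $S$ such that
\begin{equation}\label{eq:mixing}
|S\cap M|=k
\qquad\text{and}\qquad
\left|w'\left(\binom{S\cap M}{a}\right)\right|\ge\frac{\sqrt D}{n}.
\end{equation}
\end{lemma}

\begin{proof}
For $J\subseteq Q$, we have $w'(J\mathbin\triangle(F\cap Q))=w(J)-w(F\cap Q)$.
Hence $w'(2^Q)$ is a translate of $w(2^Q)$. Taking $Q=[n]$ shows that
$J\mapsto J\mathbin\triangle F$ is a bijection between the solutions of the two
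instances.

Fix a solution $S_0$ of $(w,t)$ and let $S=S_0\mathbin\triangle F$. Then
$Q=S\cap M$ is a uniformly random subset of~$M$, and it has size $k$ with
probability at least $1/(2k+1)$. By~\eqref{eq:product}, of any two complementary
$k$-subsets of $M$ at least one has $\sqrt D$ or more distinct subset sums. So,
given $|Q|=k$, we have $|w'(2^Q)|=|w(2^Q)|\ge\sqrt D$ with probability at
least~$1/2$. In that case, at least one of the $k+1\le n$ values of $a$
satisfies~\eqref{eq:mixing}.
\end{proof}

From now on, $w$ and $t$ refer to the new instance.

\paragraph{Generating candidates.}
Partition $[n]\setminus M$ into $L\supseteq M_L$ and $R\supseteq M_R$ with
\[
|L|=n/2-2a,\qquad |R|=n/2-2b.
\]
This is possible because the two sizes add up to $n-2k$ and each is at least
$n/2-2k\ge2k$. The sets of left and right candidates are
\[
\cL=\Bigl\{(u+w(A),A)\colon u\in w(2^L),\ A\in\tbinom Ma\Bigr\},\qquad
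\cR=\Bigl\{(v+w(B),B)\colon v\in w(2^R),\ B\in\tbinom Mb\Bigr\}.
\]
Candidates $(y,A)\in\cL$ and $(z,B)\in\cR$ \emph{match} if $y+z=t$ and
$A\cap B=\emptyset$. Since $L$, $M$, and $R$ are disjoint, a match yields a
solution. The two sides are symmetric, so we write most estimates for the left
side only. By~\eqref{eq:product} and~\eqref{eq:binom},
\begin{equation}\label{eq:left}
|w(2^L)|\le D\,2^{|L|-2k}
\qquad\text{and}\qquad
2^{|L|}\binom{2k}{a}\le2^{n/2}\Bigl(\frac54\Bigr)^{2k}=T^2.
\end{equation}
Therefore, $|\cL|,|\cR|\le N:=DT^2/4^k$. Choose a uniformly random prime
$q\in[P,2P]$, where
\begin{equation}\label{eq:P}
P=\frac NK=\frac{D\,2^{n/2-k}}{T},
\qquad\text{so that}\qquad
2^{0.09n}D\le P\le2^{n/2}.
\end{equation}
For an integer $s$, let $\cL_s=\{(y,A)\in\cL\colon y\equiv_q s\}$, and define
$\cR_s$ in the same way.

\begin{lemma}\label{lem:class}
Given $s\in\mathbb Z_q$, the elements of $\cL_s$ can be listed one by one,
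possibly with repetitions, in space $O^*(K)$. For every fixed $q\ge P$ and
uniformly random $s$, the expected time is $O^*(T)$. The same holds
for~$\cR_s$.
\end{lemma}

\begin{proof}
Write $L=M_L\sqcup L_1\sqcup L_2$, where $L_1$ is as large as possible subject to
$4^k2^{|L_1|}\le T$. Consider four arrays: $w(2^{M_L})$, $w(2^{L_1})$,
$w(2^{L_2})$, and an array with one entry $w(A)$ for each $A\in\binom Ma$. Every
quadruple of positions determines an element of $\cL$, and every element arises
in this way. By~\eqref{eq:left}, there are at most
$D\,2^{|L|-2k}\binom{2k}a\le N$ quadruples.

The first and the last array have length at most $4^k\le K$. The second has
length at most $2^{|L_1|}\le T/4^k\le K$, and the product of the first two
lengths is at most~$T$. If $L_2$ is empty, the product of the last two lengths is
at most $4^k\le T$. Otherwise $4^k2^{|L_1|}>T/2$, and so
\[
2^{|L_2|}<\frac{2^{|L|+1}}{T}\le\frac{2^{n/2+1}}{T}\le K
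\qquad\text{and}\qquad
2^{|L_2|}\binom{2k}a<\frac{2^{|L|+1}}{T}\binom{2k}a\le2T.
\]
Thus the arrays can be built by enumeration in time and space $O^*(K)$, and
Lemma~\ref{lem:ss} applies. Each quadruple is listed for exactly one
$s\in\mathbb Z_q$, so the expected number of outputs is at most $N/q\le K\le T$.
\end{proof}

\paragraph{Testing disjointness.}
A set $X\subseteq M$ \emph{separates} $(A,B)$ if $A\subseteq X$ and
$B\subseteq M\setminus X$. Let $C=\binom ka=\binom kb$.

\begin{lemma}\label{lem:separate}
Let $A\in\binom Ma$ and $B\in\binom Mb$ be disjoint. With probability at least
$1/2$, one of $nC$ independent uniformly random sets $X\in\binom M{2a}$
separates $(A,B)$.
\end{lemma}

\begin{proof}
A separating set consists of $A$ and of $a$ out of the $k$ elements of
$M\setminus(A\cup B)$, so there are $C$ such sets. By Vandermonde's identity and
the log-concavity of binomial coefficients, the number of all sets $X$ is
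\[
\binom{2k}{2a}=\sum_i\binom k{a-i}\binom k{a+i}\le(k+1)C^2\le nC^2.
\]
Hence all $nC$ attempts fail with probability at most
$(1-1/(nC))^{nC}\le1/e$.
\end{proof}

Algorithm~\ref{alg:main} puts these steps together. A \emph{round} is one
iteration of its outer loop. The classes $\cL_s$ and $\cR_{t-s}$ are kept without
duplicates in balanced search trees, ordered first by the set and then by the
weight. So the candidates with a given set can be read without scanning the
others.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\SetKwFor{RepTimes}{repeat}{times}{end}
\Input{Integers $w_1,\dotsc,w_n$ and $t$.}
\Output{True if a match is found, False otherwise.}
Prepare the instance, and choose $L$, $R$, and $q$ as above\;\label{ln:setup}
\RepTimes{$\lceil q/\sqrt D\,\rceil$}{
  Pick $s\in\mathbb Z_q$ uniformly at random\;
  Build $\cL_s$ and $\cR_{t-s}$ by Lemma~\ref{lem:class}; abandon the round as
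  soon as either has more than $n^3K$ distinct elements\;\label{ln:build}
  \RepTimes{$nC$}{
    Pick $X\in\binom M{2a}$ uniformly at random\;
    $U\gets\{y\colon(y,A)\in\cL_s,\ A\subseteq X\}$\;
    $V\gets\{z\colon(z,B)\in\cR_{t-s},\ B\subseteq M\setminus X\}$\;
    \lIf{\textnormal{$y+z=t$ for some $y\in U$ and $z\in V$}}{\textbf{return} True}
  }
}
\textbf{return} False\;
\caption{One attempt to find a solution.}
\label{alg:main}
\end{algorithm}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} never accepts a no-instance. It accepts a yes-instance
with probability $\Omega(n^{-3})$.
\end{lemma}

\begin{proof}
Separated sets are disjoint, so the algorithm accepts only if there is a match.

Consider a yes-instance. By Lemma~\ref{lem:signs}, with probability
$\Omega(n^{-2})$ there is a solution $S$ satisfying~\eqref{eq:mixing}. Fix such
$F$, $a$, and~$S$. The left weights of the representations of $S$ form the set
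\[
Y=\Bigl\{w(S\cap L)+w(A)\colon A\in\tbinom{S\cap M}{a}\Bigr\},
\qquad\text{and}\qquad
\sqrt D/n\le|Y|\le D.
\]
Every $y\in Y$ gives a match: if $A$ is a set that defines $y$ and
$B=(S\cap M)\setminus A$, then $(y,A)\in\cL$ and $(t-y,B)\in\cR$. Note that $Y$
does not depend on~$q$. Call $y\in Y$ \emph{good} if
\begin{enumerate}
\item no other element of $Y$ is congruent to $y$ modulo $q$, and
\item $|\cL_y|\le n^3K$ and $|\cR_{t-y}|\le n^3K$.
\end{enumerate}

Fix $y\in Y$. By~\eqref{eq:prime} and~\eqref{eq:P}, the first condition fails
with probability $O(n^2D/P)=O(n^22^{-0.09n})$. For the second condition, at most
$4^k\le K$ elements of $\cL$ have weight exactly~$y$, one for each subset of~$M$.
Each of the others lies in $\cL_y$ with probability $O(n^2/P)$. Hence
\[
\mathbb E_q|\cL_y|\le K+O(n^2N/P)=O(n^2K),
\]
and the same bound holds for $\cR_{t-y}$. By Markov's inequality, $y$ is good
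with probability $1-O(1/n)$. Applying Markov's inequality to the number of
elements that are not good, we see that with probability $1-O(1/n)$ at least half
of $Y$ is good. Fix such a prime~$q$.

The good elements occupy at least $\sqrt D/(2n)$ distinct remainders. If a round
picks one of them, it is not abandoned, and its two classes contain a match. By
Lemma~\ref{lem:separate}, it then accepts with probability at least~$1/2$. So each
round accepts with probability at least $\sqrt D/(4nq)$. The rounds are
independent, and thus one of them accepts with probability at least
$1-e^{-1/(4n)}=\Omega(1/n)$.
\end{proof}

\subsection{Time Complexity}

\begin{lemma}\label{lem:time}
On every input, Algorithm~\ref{alg:main} has expected running time
$O^*(2^{n/2})$.
\end{lemma}

\begin{proof}
Line~\ref{ln:setup} takes expected time $O^*(4^k+\sqrt P)$. Fix its outcome and
consider one round. By Lemma~\ref{lem:class}, line~\ref{ln:build} takes expected
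time $O^*(T)$.

For a given $X$, we build $U$ by looking up each of the at most $4^a$ subsets
$A\subseteq X$ and reading its candidates in~$\cL_s$. By~\eqref{eq:left}, the
whole set $\cL$ has at most $4^a|w(2^L)|\le D\,2^{n/2-2k}$ candidates with
$A\subseteq X$. Since $s$ is uniform and independent of $X$, the expected number
of them in $\cL_s$ is, by~\eqref{eq:P}, at most
\[
\frac{D\,2^{n/2-2k}}{q}\le\frac{T}{2^k}.
\]
The same argument applies to $V$, as $|M\setminus X|=2b$. Sorting and binary
search solve $2$-\SUM{} for $U$ and $V$ in time $O^*(1+|U|+|V|)$. So the inner loop
takes expected time
\[
O^*\bigl(C4^a+C4^b+CT/2^k\bigr)=O^*(T),
\]
because $C\le2^k$ and, by~\eqref{eq:binom}, $C4^a,\,C4^b\le5^k\le T$.

Finally, $q\le2P$ and $\sqrt D\le2^k$ give
$q/\sqrt D\le2\sqrt D\,2^{n/2-k}/T\le2^{n/2+1}/T$. Hence there are
$O(2^{n/2}/T)$ rounds, each of expected time $O^*(T)$.
\end{proof}

\subsection{Space Complexity}

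\begin{lemma}\label{lem:space}
On every run, Algorithm~\ref{alg:main} uses space $O^*(K)$.
\end{lemma}

\begin{proof}
Line~\ref{ln:setup} needs space $O^*(4^k)$, and the listing of
Lemma~\ref{lem:class} needs space $O^*(K)$. Each of the two search trees holds at
most $n^3K+1$ candidates, and $U$ and $V$ are no larger. The sets $X$ are drawn
one at a time, and all rounds reuse the same memory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} independently $O(n^3)$ times and accept if some run
accepts. By Lemma~\ref{lem:correct}, no-instances are never accepted, and
yes-instances are accepted with probability at least $9/10$. By
Lemma~\ref{lem:time}, the expected total time is $O^*(2^{n/2})$. Stop and reject
once ten times this bound has been spent. By Markov's inequality, this lowers the
success probability by at most $1/10$. By Lemma~\ref{lem:space}, the space is
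$O^*(K)$. Since $(128/125)^{30}>2$,
\[
K=2^{n/4}(125/128)^{0.12n}<2^{0.25n-0.004n}=2^{0.246n}.\qedhere
\]
\end{proof}

\end{document}
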